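\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Si}{Si}
\DeclareMathOperator{\Ci}{Ci}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{On the number variance of zeta zeros via Plancherel's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann hypothesis, Lugar, Milinovich, and Quesada-Herrera evaluated, up to $o(T)$, the mean square on $[0,T]$ of the increments of the real and imaginary parts of $\log\zeta(\frac12+it)$ across intervals of length $\Delta=o(\log^2T)$. We give a short proof of their theorem by applying Plancherel's identity to $\log\zeta$ itself. The proof treats both parts at once, uses no explicit formula, and extends the range to $\Delta=o(T/\log^2T)$. We also recover their formula for the second moment of $\log|\zeta(\frac12+it)|$ and their conditional proof of a conjecture of Berry.
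\end{abstract}

\maketitle

\section{Introduction}

Write $\rho$ for a non-trivial zero of the Riemann zeta-function and $\gamma$ for its ordinate, and let $N(t)$ count, with multiplicity, the zeros with $0<\gamma\le t$. If $t>0$ is not an ordinate, then
\begin{equation}\label{eq:N}
N(t)=\frac{\theta(t)}{\pi}+1+S(t),\qquad \theta(t)=\im\log\Gamma\big(\tfrac14+\tfrac{it}2\big)-\tfrac t2\log\pi,
\end{equation}
where $\pi S(t)=\im\log\zeta(\frac12+it)$ and the logarithm is continued horizontally from $+\infty$; see \cite[Theorem 14.1]{MV}. The fluctuation in the number of ordinates between $t$ and $t+\Delta$ is therefore $S(t+\Delta)-S(t)$. Its mean square is the \emph{number variance} of the zeros.

Berry \cite{Be} predicted that this variance agrees with that of GUE eigenvalues when $\Delta=o(1)$, and that it depends on the primes when $\Delta\gg1$. Under the Riemann Hypothesis (RH) and forms of Montgomery's pair correlation conjecture, the first prediction was confirmed by Gallagher and Mueller \cite{GaMu} and Fujii \cite{Fu}. Lugar, Milinovich, and Quesada-Herrera \cite{LMQ} then proved, on RH, a formula that covers both regimes, and deduced the second prediction from a conjecture of Chan \cite{Ch}. The purpose of this paper is to give a simpler proof of their formula.

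\subsection{The second moment of the logarithm}
Let $w(u)=4/(4+u^2)$. For real $\alpha$ and $\Delta$, set
\[
F_\Delta(\alpha)=\frac{2\pi}{T\log T}\sum_{0<\gamma,\gamma'\le T}T^{i\alpha(\gamma-\gamma'-\Delta)}\,w(\gamma-\gamma'-\Delta).
\]
Then $F=F_0$ is Montgomery's function \cite{Mo}; the shift was introduced by Chan \cite{Ch}. Selberg \cite{Se} found the leading term in the second moment of $S(t)$. The term of order $T$ is due to Goldston \cite{Go}, and its counterpart for $\log|\zeta(\frac12+it)|$ is \cite[Theorem 1.2.1]{LMQ}. Our argument gives the two results together.

\begin{theorem}\label{thm:moment}
Assume RH. For large $T$, each of the integrals
\[
\pi^2\int_0^TS(t)^2\dd t\qquad\text{and}\qquad\int_0^T\log^2|\zeta(\tfrac12+it)|\dd t
\]
is equal to
\[
\frac T2\bigg\{\log\log T+\gamma_0+\sum_{m\ge2}\sum_p\Big(\frac1{m^2}-\frac1m\Big)\frac1{p^m}+\int_1^\infty\frac{F(\alpha)}{\alpha^2}\dd\alpha\bigg\}+O\Big(\frac{T\log\log T}{\log T}\Big),
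\]
where $\gamma_0$ denotes Euler's constant.
\end{theorem}

\subsection{The number variance}
The primes enter through the sum
\[
P(\Delta)=\sum_{2\le n\le T}\frac{\Lambda^2(n)}{n\log^2n}\big(1-\cos(\Delta\log n)\big).
\]
The main theorem is as follows.

\begin{theorem}\label{thm:main}
Assume RH. For large $T$, uniformly for $0<\Delta\le T/2$, each of the integrals
\[
\pi^2\int_0^T\big[S(t+\Delta)-S(t)\big]^2\dd t\qquad\text{and}\qquad
\int_0^T\Big[\log\big|\zeta(\tfrac12+it+i\Delta)\big|-\log\big|\zeta(\tfrac12+it)\big|\Big]^2\dd t
\]
is equal to
\[
T\bigg\{P(\Delta)+\frac12\int_1^\infty\frac{2F(\alpha)-F_\Delta(\alpha)-F_{-\Delta}(\alpha)}{\alpha^2}\dd\alpha\bigg\}+O\Big(\frac{T\log\log T}{\log T}+\Delta\log^2T\Big).
\]
In particular, the error is $o(T)$ whenever $\Delta=o(T/\log^2T)$.
\end{theorem}

For $\Delta=o(\log^2T)$, with error $o(T)$, this is \cite[Theorem 1.3.3]{LMQ}. The possibility of a much longer range was raised in that paper. Its other two formulations, \cite[Theorems 1.3.1 and 1.3.2]{LMQ}, differ only in how $P(\Delta)$ is written. To state them, put $E(y)=\sum_{n\le y}\Lambda^2(n)-y\log y+y$ and\footnote{In arXiv:2211.14918, $c(v)$ is printed with $\sin^2(\frac12v\log y)$ in place of $1-\cos(v\log y)=2\sin^2(\frac12v\log y)$. This is a misprint: the proof there produces the expression used here, and without the factor $2$ the integral diverges at $y=1$.}
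\begin{align*}
\widetilde C(v)&=\sum_{m\ge2}\sum_p\Big(\frac1{m^2}-\frac1m\Big)\frac{1-\cos(vm\log p)}{p^m},\\
c(v)&=\int_1^\infty\frac{E(y)}{y^2\log^3y}\Big[-v\log y\,\sin(v\log y)+\big(1-\cos(v\log y)\big)(\log y+2)\Big]\dd y-\frac{v^2}2.
\end{align*}

\begin{theorem}\label{thm:forms}
Assume RH and let $0<\Delta\le T^{1/5}$. Then Theorem \ref{thm:main} remains true when $P(\Delta)$ is replaced by
\begin{equation}\label{eq:form1}
\frac1{2i}\int_0^\Delta\Big(\frac{\zeta'}{\zeta}(1+it)-\frac{\zeta'}{\zeta}(1-it)-\frac{2i\cos(t\log T)}t\Big)\dd t+\widetilde C(\Delta),
\end{equation}
or by
\begin{equation}\label{eq:form2}
\int_0^1\frac{1-\cos(\alpha\Delta\log T)}{\alpha}\dd\alpha+c(\Delta).
\end{equation}
\end{theorem}

The proof in \cite{LMQ} follows the method of Goldston, as does later work of Fazzari and Gerspach \cite{FG} on the third moment. An explicit formula expresses $\log|\zeta|$ as a weighted sum over primes plus a sum over zeros, and the two squares and a mixed term are evaluated separately. This requires the asymptotics of $F$ and $F_\Delta$ on $[0,1]$, and the weights produce main terms that must be shown to cancel. Since the kernel in the sum over zeros is unbounded, the calculation is made at specially chosen heights and then transferred to all $T$.

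We avoid these steps by splitting the \emph{frequencies} rather than the function. Let $f(t)$ be $\log\zeta(\frac12+it)$ restricted to $[1,T]$, let $\widehat f(\xi)=\int f(t)e^{i\xi t}\dd t$, and take $x$ a little smaller than $T$. We prove two approximations in $L^2$.
\begin{enumerate}
\item[(i)] For $\xi<\log x$, Cauchy's theorem shows that $\widehat f$ is close to the transform of the Dirichlet series for $\log\zeta$ cut off at $x$. In particular, $\widehat f$ is negligible for $\xi<0$, so the real and imaginary parts have essentially the same variance.
\item[(ii)] For $\xi>\log x$, integration by parts and \eqref{eq:N} show that $\widehat f(\xi)$ is close to $-2\pi\xi^{-1}\sum_{0<\gamma\le T}e^{i\gamma\xi}$.
\end{enumerate}
In Plancherel's identity the two ranges give the two main terms of Theorem \ref{thm:main}, and there is no mixed term. The shift appears as the factor $e^{-i\Delta\xi}$ of modulus one, which accounts for the long range of $\Delta$. The proofs of Theorems \ref{thm:moment} and \ref{thm:main} use only Mertens' theorem about the primes, and only the upper bound \eqref{eq:Mont} from the theory of pair correlation.

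Several ingredients have antecedents. The contour shift in (i) was used by Titchmarsh \cite{Ti1} and Goldston \cite{Go} at the points $\xi=\pm\log n$; here it is applied to all $\xi<\log x$ and estimated in $L^2$. Integrals of both $|h|^2$ and $h^2$, with $h$ an increment of $\log\zeta$, also occur in work of Inoue \cite{In}. The representation \eqref{eq:Fint} is standard when $\Delta=0$ (see Heath-Brown \cite{HB}), and a shifted form is used in \cite{LMQ}. Removing the weight $w$ by a second derivative, as in Lemma \ref{lem:weight}, is a device also used by Lamzouri; see the account in \cite[Section 3]{Wa}.

\subsection{Berry's conjecture}
Write $\Delta=2\pi\delta/\log T$, and let $\Si(y)=\int_0^y\frac{\sin u}u\dd u$ and $\Ci(y)=-\int_y^\infty\frac{\cos u}u\dd u$. We use the normalization of \cite{LMQ}.

\begin{conjecture}[Berry]\label{con:berry}
As $T\to\infty$, the quantity $\frac{\pi^2}T\int_0^T[S(t+\Delta)-S(t)]^2\dd t$ equals
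\begin{enumerate}
\item[\textup{(a)}] $\log(2\pi\delta)-\Ci(2\pi\delta)-2\pi\delta\Si(2\pi\delta)+\pi^2\delta-\cos(2\pi\delta)+1+\gamma_0+o(1)$, if $0<\delta=o(\log T)$;
\item[\textup{(b)}] $P(\Delta)+1+o(1)$, if $\delta\gg\log T$.
\end{enumerate}
\end{conjecture}

Chan \cite{Ch} conjectured that, for $\Delta=o(\log^{1/3}T)$ and each fixed $A>1$,
\begin{equation}\label{eq:chan}
F_\Delta(\alpha)=T^{-i\alpha\Delta}w(\Delta)\big(1+o(1)\big)\qquad\text{uniformly for }1\le\alpha\le A.
\end{equation}
The case $\Delta=0$ is Montgomery's strong pair correlation conjecture.

\begin{corollary}\label{cor:berry}
Assume RH.
\begin{enumerate}
\item[\textup{(i)}] Chan's conjecture implies Conjecture \ref{con:berry} for $\delta=o(\log^{4/3}T)$.
\item[\textup{(ii)}] Montgomery's strong pair correlation conjecture implies Conjecture \ref{con:berry} for $\delta=O(\log T)$.
\end{enumerate}
\end{corollary}

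Part (i) is \cite[Corollary 1.4.3]{LMQ}. Part (ii) is a by-product of the method. It shows that no hypothesis on shifted correlations is needed when $\delta\asymp\log T$.

\section{A representation formula for the variance}

\subsection{Notation and classical estimates}
From now on we assume RH, take $T$ large, and write $L=\log T$. Implied constants are absolute. For $n\ge2$ let
\[
b_n=\frac{\Lambda(n)}{\sqrt n\log n},\qquad\text{so that}\qquad 0\le b_n\le n^{-1/2},
\]
and put $b_1=0$. Besides \eqref{eq:N} and Stirling's formula, the proofs of Theorems \ref{thm:moment} and \ref{thm:main} quote three facts.

First, Mertens' theorem \cite[Theorem 2.7]{MV}, with the higher prime powers added in, states that
\begin{equation}\label{eq:Mertens}
\sum_{n\le y}b_n^2=\log\log y+\gamma_0+\sum_{m\ge2}\sum_p\Big(\frac1{m^2}-\frac1m\Big)\frac1{p^m}+O\Big(\frac1{\log y}\Big)\qquad(y\ge2).
\end{equation}
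Second, Montgomery's theorem \cite{Mo}, in the uniform version \cite[Lemma 8]{GoMo}, contains the bound
\begin{equation}\label{eq:Mont}
F(\alpha)\ll1\qquad(\tfrac12\le\alpha\le1).
\end{equation}
Third, by \cite[Theorems 9.2 and 9.6(B)]{Ti2}, for $t\ge1$ there are $O(\log2t)$ zeros with $|t-\gamma|\le1$, and
\[
\log\zeta(s)=\sum_{|t-\gamma|\le1}\log(s-\rho)+O(\log2t)\qquad(s=\sigma+it,\ \tfrac12\le\sigma\le2,\ \zeta(s)\ne0),
\]
with principal logarithms on the right. Hence, for $0\le u\le1$ and $1\le t\le2T$, we have $S(t)\ll L$ and
\begin{equation}\label{eq:pointwise}
\log\zeta(\tfrac12+u+it)\ll L+\sum_{|t-\gamma|\le1}\log\frac1{\max(u,|t-\gamma|)}.
\end{equation}
When $u>0$ this is $O(L\log(2/u))$. When $u=0$, each term of the sum has bounded $L^2$ norm, and $O(L)$ terms occur on any unit interval. As $\log\zeta(\frac12+it)$ is bounded for $0<t\le1$, it follows that
\begin{equation}\label{eq:local}
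\int_I|\log\zeta(\tfrac12+it)|^2\dd t\ll(1+|I|)L^2\qquad\text{for every interval }I\subset[0,2T].
\end{equation}

We write $\|\cdot\|_I$ for the norm of $L^2(I)$, omitting $I$ when it is $\R$. With $\widehat h(\xi)=\int_\R h(t)e^{i\xi t}\dd t$, Plancherel's identity gives
\begin{equation}\label{eq:Planch}
\int_\R h(t+\Delta)\overline{h(t)}\dd t=\frac1{2\pi}\int_\R|\widehat h(\xi)|^2e^{-i\Delta\xi}\dd\xi,\qquad
\int_\R h(t)^2\dd t=\frac1{2\pi}\int_\R\widehat h(\xi)\,\widehat h(-\xi)\dd\xi.
\end{equation}
We also use the inequality $\log(b/a)\ge(b-a)/b$ for $0<a<b$, and the following consequence of the Cauchy--Schwarz inequality:
\begin{equation}\label{eq:CS}
\int_I\big||A|^2-|B|^2\big|\le\|A-B\|_I\,\big(2\|A\|_I+\|A-B\|_I\big).
\end{equation}

\subsection{A contour shift}
Let $x\in\Z+\frac12$ with $\frac32\le x\le T$. Define
\[
f(t)=\log\zeta(\tfrac12+it),\qquad g(t)=\sum_{n<x}b_nn^{-it}\qquad(1\le t\le T),
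\]
and let both functions vanish outside $[1,T]$. By \eqref{eq:local} and \eqref{eq:Planch},
\begin{equation}\label{eq:crude}
\|\widehat f\,\|\ll\sqrt T\,L.
\end{equation}

\begin{lemma}\label{lem:contour}
We have $\|\widehat f-\widehat g\,\|_{(-\infty,\log x)}\ll\sqrt x\,L$. In particular,
\begin{equation}\label{eq:neg}
\|\widehat f\,\|_{(-\infty,0)}\ll L.
\end{equation}
\end{lemma}

\begin{proof}
Write $z=u+it$ and set $R(z)=\log\zeta(\frac12+z)-\sum_{n<x}b_nn^{-z}$. By RH, $R$ is holomorphic for $u>0$, $t>0$. For $u>\frac12$ it equals $\sum_{n>x}b_nn^{-z}$. Thus, if $\xi<\log x$, then $R(z)e^{\xi z}$ decays exponentially as $u\to\infty$. Apply Cauchy's theorem in the half-strip $u\ge\varepsilon$, $1\le t\le T$, and let $\varepsilon\to0$, using \eqref{eq:pointwise} for dominated convergence. The result is
\[
i\big(\widehat f(\xi)-\widehat g(\xi)\big)=\int_0^\infty\big(R(u+i)\,e^{i\xi}-R(u+iT)\,e^{i\xi T}\big)e^{\xi u}\dd u.
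\]
As a function of $\xi\in(-\infty,\log x)$, the factor $e^{\xi u}$ has $L^2$ norm $x^u/\sqrt{2u}$. Minkowski's inequality therefore gives
\[
\|\widehat f-\widehat g\,\|_{(-\infty,\log x)}\le\sum_{t\in\{1,T\}}\int_0^\infty|R(u+it)|\,x^u\frac{\mathrm du}{\sqrt{2u}}.
\]
Split the integral at $u_0=\frac12+\frac1L$, and note that $x^{u_0}\le e\sqrt x$. For $0<u\le u_0$, \eqref{eq:pointwise} yields
\[
|R(u+it)|\,x^u\ll\sqrt x\,L\log\frac2u+\sum_{n<x}\frac{(x/n)^{u_0}}{\sqrt n}\ll\sqrt x\,L\log\frac2u,
\]
so this range contributes $O(\sqrt x\,L)$. The range $u>u_0$ contributes at most
\[
\sum_{n>x}\frac{(x/n)^{u_0}}{\sqrt n\,\log(n/x)}\le e\sqrt x\sum_{n>x}\frac1{n^{1/L}(n-x)}\le e\sqrt x\sum_{n>x}\frac1{(n-x)^{1+1/L}}\ll\sqrt x\,L.
\]
This proves the first assertion. The second follows on taking $x=\frac32$, for which $g=0$.
\end{proof}

\subsection{The representation formula}
All four integrals in Theorems \ref{thm:moment} and \ref{thm:main} can now be expressed through
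\begin{equation}\label{eq:K}
K(\Delta)=\frac1{2\pi}\int_\R|\widehat f(\xi)|^2e^{-i\Delta\xi}\dd\xi.
\end{equation}

\begin{lemma}\label{lem:rep}
Both integrals in Theorem \ref{thm:moment} equal $\frac12K(0)+O(\sqrt T\,L^2)$. For $0<\Delta\le T/2$, both integrals in Theorem \ref{thm:main} equal $K(0)-\re K(\Delta)+O\big((\sqrt T+\Delta)L^2\big)$.
\end{lemma}

\begin{proof}
Let $h(t)=f(t+\Delta)-f(t)$. On $[1,T-\Delta]$, the two integrands in Theorem \ref{thm:main} (the first including its factor $\pi^2$) are $(\im h)^2$ and $(\re h)^2$. By \eqref{eq:local}, the two integrals therefore differ by $O((1+\Delta)L^2)$ from
\[
\int_\R(\im h)^2=\frac12\|h\|^2-\frac12\re\int_\R h^2\qquad\text{and}\qquad\int_\R(\re h)^2=\frac12\|h\|^2+\frac12\re\int_\R h^2.
\]
Since $\widehat h(\xi)=(e^{-i\Delta\xi}-1)\widehat f(\xi)$, we have $\frac12\|h\|^2=K(0)-\re K(\Delta)$. Moreover, \eqref{eq:Planch}, \eqref{eq:crude}, and \eqref{eq:neg} give
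\[
\int_\R h^2\ll\|\widehat f\,\|_{(-\infty,0)}\,\|\widehat f\,\|_{(0,\infty)}\ll\sqrt T\,L^2.
\]
This proves the second assertion. The same argument with $h=f$ proves the first.
\end{proof}

It remains to evaluate \eqref{eq:K}, which we split at $\xi=\log x$.

\section{Contributions from the zeros}

\subsection{Removing the weight}
Put
\[
Z(\xi)=\sum_{0<\gamma\le T}e^{i\gamma\xi},\qquad\Phi(\alpha)=\frac{2\pi}{TL}|Z(\alpha L)|^2.
\]
Inserting $w(u)=\int_\R e^{-2|v|}e^{iuv}\dd v$ in the definition of $F_\Delta$, we get
\begin{equation}\label{eq:Fint}
F_\Delta(\alpha)=\frac{2\pi}{TL}\int_\R e^{-2|\xi-\alpha L|}\,|Z(\xi)|^2e^{-i\Delta\xi}\dd\xi.
\end{equation}
It follows that $F_{-\Delta}=\overline{F_\Delta}$ and that, for all real $\alpha$ and $\Delta$,
\begin{equation}\label{eq:Fbounds}
|F_\Delta(\alpha)|\le F(\alpha),\qquad|F_\Delta'(\alpha)|\le2LF(\alpha).
\end{equation}
We also have the trivial bound $F(\alpha)\le F(0)\ll L$, since each unit interval in $[0,T]$ contains $O(L)$ ordinates.

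\begin{lemma}\label{lem:weight}
Uniformly for $\frac12\le\beta\le1$ and $\Delta\in\R$,
\[
\int_\beta^\infty\frac{\Phi(\alpha)\,T^{-i\alpha\Delta}}{\alpha^2}\dd\alpha=\int_\beta^\infty\frac{F_\Delta(\alpha)}{\alpha^2}\dd\alpha+O\Big(\frac1L\Big).
\]
\end{lemma}

\begin{proof}
Since $(1+u^2/4)\,w(u)=1$, termwise differentiation of the finite sum $F_\Delta$ shows that
\begin{equation}\label{eq:ode}
\Phi(\alpha)\,T^{-i\alpha\Delta}=F_\Delta(\alpha)-\frac{F_\Delta''(\alpha)}{4L^2}.
\end{equation}
Integrating by parts twice, and then using \eqref{eq:Fbounds} and \eqref{eq:Mont}, we find that
\[
\int_\beta^\infty\frac{F_\Delta''(\alpha)}{\alpha^2}\dd\alpha=-\frac{F_\Delta'(\beta)}{\beta^2}-\frac{2F_\Delta(\beta)}{\beta^3}+6\int_\beta^\infty\frac{F_\Delta(\alpha)}{\alpha^4}\dd\alpha\ll LF(\beta)+F(0)\ll L.\qedhere
\]
\end{proof}

\subsection{The high frequencies}

\begin{lemma}\label{lem:high}
Let $x=T^\beta$ with $\frac12\le\beta\le1$. Uniformly for $\Delta\in\R$,
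\[
\frac1{2\pi}\int_{\log x}^\infty|\widehat f(\xi)|^2e^{-i\Delta\xi}\dd\xi=T\int_\beta^\infty\frac{F_\Delta(\alpha)}{\alpha^2}\dd\alpha+O\Big(\frac TL\Big).
\]
\end{lemma}

\begin{proof}
Let $\xi\ge1$. Integrate by parts, using \eqref{eq:N}, the bound $S(t)\ll L$, and the absence of ordinates in $(0,1]$. This gives
\[
i\xi\int_1^TS(t)e^{i\xi t}\dd t=-Z(\xi)+\frac1\pi\int_1^T\theta'(t)e^{i\xi t}\dd t+O(L).
\]
By Stirling's formula, $\theta'(t)\ll L$ and $\theta''(t)\ll1/t$ on $[1,T]$, so another integration by parts shows that the last integral is $O(L)$. Since $f-\overline f=2\pi iS$ on $[1,T]$, we obtain
\[
\widehat f(\xi)+\frac{2\pi Z(\xi)}\xi=\overline{\widehat f(-\xi)}+O\Big(\frac L\xi\Big).
\]
By \eqref{eq:neg}, the right-hand side has $L^2$ norm $O(L)$ on $(1,\infty)$. Hence, by \eqref{eq:CS} and \eqref{eq:crude}, the left-hand side of the formula in the lemma differs by $O(\sqrt T\,L^2)$ from
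\[
2\pi\int_{\log x}^\infty\frac{|Z(\xi)|^2e^{-i\Delta\xi}}{\xi^2}\dd\xi=T\int_\beta^\infty\frac{\Phi(\alpha)\,T^{-i\alpha\Delta}}{\alpha^2}\dd\alpha.
\]
Now apply Lemma \ref{lem:weight}.
\end{proof}

\section{Contributions from the primes}

\begin{lemma}\label{lem:low}
Let $x\in\Z+\frac12$ with $\frac32\le x\le T$. Uniformly for $0\le\Delta\le T/2$,
\[
\frac1{2\pi}\int_{-\infty}^{\log x}|\widehat f(\xi)|^2e^{-i\Delta\xi}\dd\xi=T\sum_{n<x}b_n^2\,n^{-i\Delta}+O\big(\sqrt{xT}\,L^2+\Delta L\big).
\]
\end{lemma}

\begin{proof}
For $\xi>\log x$, termwise integration gives $|\widehat g(\xi)|\le2\sum_{n<x}b_n/(\xi-\log n)$. By the triangle inequality,
\[
\|\widehat g\,\|_{(\log x,\infty)}\le\sum_{n<x}\frac2{\sqrt{n\log(x/n)}}\le\sum_{n<x}\frac{2\sqrt x}{\sqrt{n(x-n)}}\ll\sqrt x.
\]
Together with Lemma \ref{lem:contour}, this shows that $\|\widehat f\,\mathbf 1_{(-\infty,\log x)}-\widehat g\,\|\ll\sqrt x\,L$. Hence, by \eqref{eq:CS} and \eqref{eq:crude}, the left-hand side of the formula in the lemma differs by $O(\sqrt{xT}\,L^2)$ from
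\[
\frac1{2\pi}\int_\R|\widehat g(\xi)|^2e^{-i\Delta\xi}\dd\xi=\int_\R g(t+\Delta)\overline{g(t)}\dd t=\sum_{m,n<x}b_mb_n\,m^{-i\Delta}\int_1^{T-\Delta}\Big(\frac nm\Big)^{it}\dd t.
\]
The terms with $m=n$ give the main term, with an error $O((1+\Delta)L)$. The remaining terms contribute
\[
\ll\sum_{m<n<x}\frac1{\sqrt{mn}\,\log(n/m)}\le\sum_{n<x}\sum_{m<n}\frac{\sqrt n}{\sqrt m\,(n-m)}\ll xL,
\]
as one sees by separating $m\le n/2$ from $m>n/2$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorems \ref{thm:moment} and \ref{thm:main}}
Choose $x=\lfloor T/L^6\rfloor+\frac12$ and write $x=T^\beta$, so that $0<1-\beta\ll(\log L)/L$. By \eqref{eq:Mertens}, \eqref{eq:Mont}, and \eqref{eq:Fbounds},
\[
\sum_{x<n\le T}b_n^2+\int_\beta^1\frac{|F_\Delta(\alpha)|}{\alpha^2}\dd\alpha\ll\frac{\log L}L.
\]
Adding Lemmas \ref{lem:high} and \ref{lem:low} therefore gives, for $0\le\Delta\le T/2$,
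\[
K(\Delta)=T\bigg\{\sum_{n\le T}b_n^2\,n^{-i\Delta}+\int_1^\infty\frac{F_\Delta(\alpha)}{\alpha^2}\dd\alpha\bigg\}+O\Big(\frac{T\log L}L+\Delta L\Big).
\]
Insert this in Lemma \ref{lem:rep}. Theorem \ref{thm:moment} follows from \eqref{eq:Mertens}, and Theorem \ref{thm:main} follows from $2\re F_\Delta=F_\Delta+F_{-\Delta}$. \qed

\subsection{Proof of Theorem \ref{thm:forms}}
It suffices to show that \eqref{eq:form1} and \eqref{eq:form2} both equal $P(\Delta)+O(1/L)$. This is partial summation, much as in \cite{LMQ}. On RH we have $\psi(y)=\sum_{n\le y}\Lambda(n)=y+O(\sqrt y\log^22y)$ by \cite[Theorem 13.1]{MV}, and consequently $E(y)\ll\sqrt y\log^32y$.

By analytic continuation, the identity
\[
-\frac{\zeta'}\zeta(s)=\sum_{n\le T}\frac{\Lambda(n)}{n^s}+\frac{T^{1-s}}{s-1}-\frac{\psi(T)-T}{T^s}+s\int_T^\infty\frac{\psi(y)-y}{y^{s+1}}\dd y
\]
holds for $\re s>\frac12$, $s\ne1$. Taking imaginary parts at $s=1+it$ with $t>0$, we get
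\[
\sum_{n\le T}\frac{\Lambda(n)}n\sin(t\log n)=\im\frac{\zeta'}\zeta(1+it)-\frac{\cos(tL)}t+O\Big(\frac{(1+t)L^2}{\sqrt T}\Big).
\]
Integrate over $0<t<\Delta$. The error term contributes $O(T^{-1/10}L^2)$, and the left-hand side becomes
\[
\sum_{p^m\le T}\frac{1-\cos(\Delta m\log p)}{mp^m}=P(\Delta)-\widetilde C(\Delta)+O(T^{-1/2}).
\]
This proves the claim for \eqref{eq:form1}.

Next let $\phi(y)=(1-\cos(\Delta\log y))/(y\log^2y)$. This function is smooth on $[1,\infty)$, with $\phi(1)=\Delta^2/2$, and the definition of $c$ reads
\begin{equation}\label{eq:c}
c(\Delta)=-\phi(1)-\int_1^\infty E(y)\phi'(y)\dd y.
\end{equation}
Since $E(1)=1$, partial summation gives
\[
P(\Delta)=\sum_{n\le T}\Lambda^2(n)\phi(n)=\int_1^T\phi(y)\log y\dd y+c(\Delta)+E(T)\phi(T)+\int_T^\infty E(y)\phi'(y)\dd y.
\]
For $y\ge T$ we have $\phi(y)\ll1/y$ and $\phi'(y)\ll(1+\Delta)/y^2$, so the last two terms are $O((1+\Delta)T^{-1/2}L^3)$. The substitution $y=T^\alpha$ turns the first integral into the one in \eqref{eq:form2}. \qed

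\section{Transition between the two regimes}

This section is needed only for Corollary \ref{cor:berry}. We quote Goldston's bound $\int_0^AF(\alpha)\dd\alpha\ll A$, valid on RH for $A\ge1$ \cite[Lemma A]{Go}. With \eqref{eq:Fbounds}, it gives
\begin{equation}\label{eq:tail}
\int_A^\infty\frac{|F_\Delta(\alpha)|}{\alpha^2}\dd\alpha\le\int_A^\infty\frac{F(\alpha)}{\alpha^2}\dd\alpha\ll\frac1A\qquad(A\ge1).
\end{equation}

\begin{proposition}\label{prop:transition}
Uniformly for $\Delta\ge0$,
\[
\int_1^\infty\frac{F_\Delta(\alpha)}{\alpha^2}\dd\alpha=\Big(1+\frac{\Delta^2}4\Big)\int_1^\infty\frac{F(\alpha)\,T^{-i\alpha\Delta}}{\alpha^2}\dd\alpha+O\Big(\frac{1+\Delta}L\Big).
\]
\end{proposition}

\begin{proof}
Put $q(\alpha)=T^{-i\alpha\Delta}\alpha^{-2}$. By Lemma \ref{lem:weight}, the left-hand side is $\int_1^\infty\Phi q+O(1/L)$. The case $\Delta=0$ of \eqref{eq:ode} and two integrations by parts give
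\[
\int_1^\infty\Phi q=\int_1^\infty F\cdot\Big(q-\frac{q''}{4L^2}\Big)+\frac{F'(1)q(1)-F(1)q'(1)}{4L^2}.
\]
Here $q''=-\Delta^2L^2q+O((1+\Delta L)\alpha^{-3})$ and $q'(1)\ll1+\Delta L$. The result now follows from \eqref{eq:Mont}, \eqref{eq:Fbounds}, and \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:berry}]
Let $\lambda=\Delta L=2\pi\delta$. We claim that
\begin{equation}\label{eq:kappa}
\int_1^\infty\frac{F(\alpha)-\re F_\Delta(\alpha)}{\alpha^2}\dd\alpha=\int_1^\infty\frac{1-\kappa\cos\lambda\alpha}{\alpha^2}\dd\alpha+o(1),
\end{equation}
where $\kappa=w(\Delta)$ in case (i) and $\kappa=1+\Delta^2/4$ in case (ii). In either case $\kappa\ll1$. For (i), apply \eqref{eq:chan} on $[1,A]$ with the shifts $0$ and $\Delta$, bound the rest by \eqref{eq:tail}, and let first $T$ and then $A$ tend to infinity. For (ii), apply Proposition \ref{prop:transition} first, after which the same argument needs only the shift $0$.

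If $\delta\gg L$, then $\int_1^\infty\alpha^{-2}\cos\lambda\alpha\dd\alpha\ll1/\lambda=o(1)$. Thus \eqref{eq:kappa} equals $1+o(1)$, and Theorem \ref{thm:main} gives part (b) of Conjecture \ref{con:berry}.

If $\delta=o(L)$, then $\Delta\to0$ and $\kappa\to1$. Since $(1-\cos u)/u^2$ and its derivative are bounded, we have $\phi'(y)\ll\Delta^2/y^2$ in \eqref{eq:c}, so $c(\Delta)\to0$. By Theorem \ref{thm:forms}, the quantity in Conjecture \ref{con:berry} is therefore
\[
\int_0^1\frac{1-\cos\lambda\alpha}\alpha\dd\alpha+\int_1^\infty\frac{1-\cos\lambda\alpha}{\alpha^2}\dd\alpha+o(1).
\]
The first integral is $\log\lambda+\gamma_0-\Ci(\lambda)$ and the second is $1-\cos\lambda+\lambda\big(\frac\pi2-\Si(\lambda)\big)$. Their sum is the expression in part (a).
\end{proof}

\end{document}
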